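\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[BMO, Carleson measures and the Poincar\'e inequality]{BMO, Carleson measures and the Poincar\'e inequality on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazke, Schikorra and Sire showed that on an Ahlfors regular manifold, under assumptions on the curvature and the heat kernel, the BMO seminorm of a function is comparable to the Carleson seminorm of its $\sigma$-harmonic extension. We determine exactly which volume doubling manifolds have this property. The Carleson seminorm is always bounded by the BMO seminorm. The reverse bound holds if and only if the manifold supports the $L^2$-Poincar\'e inequality, that is, if and only if the heat kernel has two-sided Gaussian bounds.

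The criterion does not extend to all complete manifolds. We construct a manifold of exponential volume growth on which the two seminorms are comparable for every $\sigma>0$, and another on which they are comparable precisely for $\sigma>\frac12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Fefferman and Stein \cite{FS} describes $BMO(\R^n)$ through harmonic extensions: the mean oscillation of $u$ is comparable to the square root of the Carleson norm of $t|\nabla U|^2\dd x\dd t$, where $U$ is the Poisson integral of $u$. This paper asks on which Riemannian manifolds the same is true.

All manifolds $\M$ are smooth, complete, connected and without boundary. We write $d$ for the distance, $|E|$ for the volume, $(u)_B$ for the mean of $u$ over a ball $B$, and $p_s(x,y)$ for the kernel of the heat semigroup $e^{s\Delta}$. On $\M\times(0,\infty)$ the symbol $\nabla$ denotes the full gradient in $(x,t)$. The extensions we use are those of Caffarelli--Silvestre \cite{CS}, in the semigroup form of Stinga--Torrea \cite{ST}.

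\begin{definition}
Let $\sigma>0$. The $\sigma$-harmonic extension of $u:\M\to\R$ is
\[
U(\cdot,t)=P_tu:=\int_0^\infty e^{s\Delta}u\dd\nu_t(s),\qquad
\mathrm d\nu_t(s):=\frac{t^{2\sigma}}{4^\sigma\Gamma(\sigma)}\,e^{-\frac{t^2}{4s}}\frac{\mathrm ds}{s^{1+\sigma}} .
\]
\end{definition}

It has boundary values $u$ and solves
\begin{equation}\label{pde}
\operatorname{div}\big(t^{1-2\sigma}\nabla U\big)=0\quad\text{in }\M\times(0,\infty),
\end{equation}
see Appendix~\ref{app}. The tent over $B=B(x_0,r)$ is $T(B)=\{(x,t):0<t<r-d(x,x_0)\}$. The seminorms to be compared are
\[
[u]_{BMO}:=\sup_B\frac1{|B|}\int_B|u-(u)_B|,\qquad
[u]_\sigma:=\Big(\sup_B\frac1{|B|}\int_{T(B)}t|\nabla U|^2\dd x\dd t\Big)^{\frac12}.
\]

\begin{theorem}[Brazke--Schikorra--Sire \cite{BSS}]\label{th:bss}
Suppose that $|B(x,r)|\approx r^n$, where $n=\dim\M$. Suppose also that either $\mathrm{Ric}\ge0$, or $\mathrm{Ric}$ is bounded below and $|\nabla p_s|\lesssim s^{-(n+1)/2}$. Then $[u]_{BMO}\approx[u]_\sigma$ for $0<\sigma<1$ and $u\in C_c^\infty(\M)$.
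\end{theorem}

Later work replaced Ahlfors regularity by the doubling condition
\begin{equation}\label{D}\tag{D}
|2B|\le D\,|B|\quad\text{for all balls }B.
\end{equation}
Jiang and Li \cite{JL} treated Poisson extensions for Schr\"odinger operators on doubling Dirichlet spaces which support the Poincar\'e inequality. On a manifold this inequality reads
\begin{equation}\label{P}\tag{P}
\int_B|f-(f)_B|^2\le C_P\,r^2\int_B|\nabla f|^2\quad\text{for all }B=B(x,r),\ f\in C^\infty(\M).
\end{equation}
Li, Li, Lin, Ma and Shen \cite{LLLMS} revisited Theorem~\ref{th:bss} on doubling Dirichlet spaces, with heat kernel upper bounds in place of the assumptions on curvature and gradients. These papers give sufficient conditions. As far as we know, no geometric condition has been shown to be necessary.

Our first result is that one of the two inequalities needs nothing beyond \eqref{D}, not even an upper bound for the heat kernel.

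\begin{theorem}\label{th:upper}
Let $\M$ satisfy \eqref{D} and let $\sigma>0$. Every $u\in BMO(\M)$ has a well-defined $\sigma$-harmonic extension, and $[u]_\sigma\le C(D,\sigma)[u]_{BMO}$.
\end{theorem}

The main theorem identifies the doubling manifolds on which the other inequality holds.

\begin{theorem}\label{th:main}
Let $\M$ satisfy \eqref{D}. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $\sigma>0$ and $A<\infty$ such that $[u]_{BMO}\le A[u]_\sigma$ for all $u\in C_c^\infty(\M)$.
\item[(ii)] For every $\sigma>0$ we have $[u]_{BMO}\approx[u]_\sigma$ for all $u\in BMO(\M)$.
\item[(iii)] $\M$ satisfies \eqref{P}.
\item[(iv)] There are $c,C>0$ such that for all $x,y\in\M$ and $s>0$,
\[
\frac{c\,e^{-Cd(x,y)^2/s}}{|B(x,\sqrt s)|}\le p_s(x,y)\le\frac{C\,e^{-cd(x,y)^2/s}}{|B(x,\sqrt s)|}.
\]
\end{enumerate}
If $\M$ is non-compact and \textup{(i)} holds, then $C_P$ depends only on $D$, $\sigma$ and $A$.
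\end{theorem}

The new implication is (i)$\Rightarrow$(iii). The equivalence of (iii) and (iv) under \eqref{D} is the theorem of Grigor'yan \cite{G91} and Saloff-Coste \cite{SC92}. In view of \cite{JL,LLLMS} we claim no novelty for (iii)$\Rightarrow$(ii), but we include a short local proof which uses neither kernel estimates, nor a $T(b)$ theorem, nor Hardy spaces.

\begin{corollary}\label{cor:main}
On doubling manifolds, the validity of $[u]_{BMO}\approx[u]_\sigma$ is independent of $\sigma$ and is preserved by bi-Lipschitz changes of the metric. It fails for every $\sigma$ on the connected sum $\R^n\#\R^n$, $n\ge3$.
\end{corollary}

This connected sum is Ahlfors regular, has bounded curvature, and satisfies the upper bound in (iv), see \cite{GS}. So the gradient hypothesis in Theorem~\ref{th:bss} cannot be dropped, and Gaussian upper bounds cannot replace it. A related effect on $\R^n\#\R^n$ appears in the work of Preisner and Sikora \cite{PS} on the Hardy space of the Laplacian.

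One would like to go further and show, with no assumption on $\M$, that the two seminorms are comparable if and only if both \eqref{D} and \eqref{P} hold. This is false for every $\sigma$.

\begin{theorem}\label{th:ex}
There are five-dimensional manifolds $\M_*$ and $\M_0$ of exponential volume growth such that the equivalence $[u]_{BMO}\approx[u]_\sigma$, $u\in C_c^\infty$, holds
\begin{enumerate}
\item[(a)] on $\M_*$ for every $\sigma>0$;
\item[(b)] on $\M_0$ if and only if $\sigma>\frac12$.
\end{enumerate}
\end{theorem}

Both manifolds violate \eqref{D}, and hence (iv), which implies \eqref{D}. By (b), a criterion valid for all complete manifolds would have to involve $\sigma$, and we do not give one. Under \eqref{D} the tents may be replaced by the cylinders $B\times(0,r)$ without changing any statement. We do not know whether the equivalence formulated with cylinders forces \eqref{D}.

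The difficulty in (i)$\Rightarrow$(iii) is that (i) compares suprema over all balls, while \eqref{P} concerns one ball at a time. A function which violates \eqref{P} may have large energy on many small balls. We replace it by the logarithm of a positive supersolution, whose energy is controlled on all these balls at once by Moser's logarithmic estimate \cite{Mo}. This gives \eqref{P} for functions which separate two large subsets of a ball. The passage to general functions combines Maz'ya's truncation method (see \cite{HK}) with a stopping time argument. A reduction to large sets of the same kind was used for isoperimetric inequalities by Eriksson-Bique and Gong \cite{EG}.

The manifold $\M_0$ is modelled on the $ax+b$ group with its right Haar measure. That space was studied in \cite{HS,Va}, where $BMO$ is defined by Calder\'on--Zygmund sets instead of balls. For $\M_*$ we slow the diffusion down by a potential with infinitely many periodic scales, an idea taken from Owhadi \cite{Ow}.

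Section~\ref{s:local} contains two local energy estimates valid on every manifold. Theorems~\ref{th:upper}, \ref{th:main} and \ref{th:ex} are proved in Sections~\ref{s:upper}, \ref{s:main} and \ref{s:ex}, respectively. Basic properties of the extension are checked in Appendix~\ref{app}.

\section{Local energy estimates}\label{s:local}

For $B=B(x_0,r)$ let $\eta_B:=\min\{1,(2-d(x_0,\cdot)/r)_+\}$. This function equals $1$ on $B$, vanishes outside $2B$, and is $r^{-1}$-Lipschitz.

\begin{lemma}\label{la:energy}
Let $U$ be a smooth solution of \eqref{pde} and $B$ a ball of radius $r$. The following hold with constants depending only on $\sigma$.
\begin{enumerate}
\item[(a)] If $h\ge r$ and $g:\M\to\R$ is Lipschitz, then
\[
\int_{B\times(0,h)}t|\nabla U|^2\lesssim\frac{h^2}{r^2}\sup_{0<t<2h}\int_{2B}|U(\cdot,t)-g|^2+h^2\int_{2B}|\nabla g|^2 .
\]
\item[(b)] If $U(\cdot,t)\to u$ in $L^2_\loc$ as $t\to0$, and $c\in\R$, then
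\[
\int_B|u-c|^2\lesssim\int_{2B\times(0,2r)}t\big(|\nabla U|^2+r^{-2}|U-c|^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=U-g$ and $\zeta(x,t)=\eta_B(x)\min\{1,(2-t/h)_+\}$, so that $|\nabla\zeta|\le2/r$ and $\partial_t\zeta\le0$. For $0<\eps<r$ we test \eqref{pde} with $(t^{2\sigma}-\eps^{2\sigma})_+\zeta^2W$, which is Lipschitz and has compact support in $\M\times(0,\infty)$. The derivative of the first factor contributes $\sigma\int_{t>\eps}\zeta^2\partial_t(W^2)$, and we integrate this term by parts. With $\tau_\eps:=t(1-(\eps/t)^{2\sigma})_+\le t$ the result is
\begin{equation}\label{identity}
\sigma\int_\M\eta_B^2W(\cdot,\eps)^2=\int_{t>\eps}\Big(\tau_\eps\zeta^2\,\nabla U\cdot\nabla W+2\tau_\eps\zeta W\,\nabla U\cdot\nabla\zeta-\sigma W^2\partial_t(\zeta^2)\Big).
\end{equation}

For (a), note that the last term is non-negative and that $\nabla W=\nabla U-\nabla g$. Young's inequality gives
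\[
\int\tau_\eps\zeta^2|\nabla U|^2\le2\sigma\int_{2B}W(\cdot,\eps)^2+C\int_{2B\times(0,2h)}t\big(|\nabla g|^2+r^{-2}W^2\big).
\]
Since $\tau_\eps\uparrow t$ as $\eps\downarrow0$, the claim follows.

For (b), take $g=c$ and $h=r$. The function $\partial_t(\zeta^2)$ vanishes for $t<r$, so $|\partial_t(\zeta^2)|\le2t/r^2$. Apply Young's inequality on the right of \eqref{identity} and let $\eps\to0$.
\end{proof}

\begin{corollary}\label{cor:trace}
Let $U$ be the $\sigma$-harmonic extension of $u$, let $B$ have radius $r$, and suppose that the inequality in \eqref{P} holds on the ball $2B$. Then there is $c\in\R$ with
\[
\int_B|u-c|^2+r^{-2}\int_{2B\times(0,2r)}t|U-c|^2\le C(\sigma,C_P)\,|4B|\,[u]_\sigma^2 .
\]
\end{corollary}

\begin{proof}
Let $Z=2B\times(0,2r)\subset T(4B)$, $m(t)=(U(\cdot,t))_{2B}$ and $c=m(2r)$. By \eqref{P}, $\int_Zt|U-m(t)|^2\le4C_Pr^2\int_Zt|\nabla_xU|^2$. By Cauchy--Schwarz,
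\[
|2B|\,|m(t)-c|^2\le|2B|\log\frac{2r}t\int_0^{2r}s\,m'(s)^2\dd s\le\log\frac{2r}t\int_Zs|\partial_sU|^2 .
\]
As $\int_0^{2r}t\log(2r/t)\dd t=r^2$, we obtain $\int_Zt|U-c|^2\lesssim r^2\int_Zt|\nabla U|^2$. Now use Lemma~\ref{la:energy}(b).
\end{proof}

\section{The Carleson estimate: Proof of Theorem~\ref{th:upper}}\label{s:upper}

In this section $\M$ satisfies \eqref{D}, and constants depend only on $D$ and $\sigma$ unless indicated. For a ball $B$ of radius $r$ put $\omega=e^{-d(\cdot,B)/r}$ and
\[
\|f\|_B^2:=\frac1{|B|}\int_B|f|^2,\qquad
\|f\|_{B,\omega}^2:=\frac1{|B|}\int_\M|f|^2\omega^2,\qquad
\|f\|_{(r)}:=\sup_{y\in\M}\|f\|_{B(y,r)} .
\]
Covering $2^kB$ by balls of radius $r$ with bounded overlap, and summing over dyadic annuli, we get
\begin{equation}\label{norms}
\|f\|_B\le\|f\|_{B,\omega}\lesssim\|f\|_{(r)} .
\end{equation}
The next lemma is the integrated maximum principle of Gaffney and Davies \cite{Da}, together with a variant.

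\begin{lemma}\label{la:dg}
If $\|f\|_{B,\omega}<\infty$ and $g$ is Lipschitz with compact support, then
\[
\|e^{s\Delta}f\|_{B,\omega}\le e^{s/r^2}\|f\|_{B,\omega},\qquad
\|e^{s\Delta}g-g\|_{B,\omega}\le\sqrt s\,e^{2s/r^2}\|\nabla g\|_{B,\omega}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume $f\in L^2$. We have $|\nabla\omega|\le\omega/r$. For $v=e^{s\Delta}f$,
\[
\frac{\mathrm d}{\mathrm ds}\int v^2\omega^2=-2\int\omega\nabla v\cdot(\omega\nabla v+2v\nabla\omega)\le\frac2{r^2}\int v^2\omega^2 .
\]
For $v=e^{s\Delta}g$ and $w=v-g$,
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int w^2\omega^2&=-2\int\omega\nabla v\cdot(\omega\nabla v-\omega\nabla g+2w\nabla\omega)\\
&\le\frac12\int|\omega\nabla g-2w\nabla\omega|^2\le\int|\nabla g|^2\omega^2+\frac4{r^2}\int w^2\omega^2 .
\end{align*}
Both claims follow from Gronwall's lemma.
\end{proof}

For large times, $L^2$ bounds alone lose a power of the volume ratio which $\nu_t$ cannot absorb. We recover it from the high integrability of $BMO$ functions.

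\begin{lemma}\label{la:heatbmo}
For $u\in BMO(\M)$, a ball $B$ of radius $r$, and $s>0$,
\[
\big\|e^{s\Delta}|u-(u)_B|\big\|_B\lesssim(1+s/r^2)^{\sigma/2}[u]_{BMO}.
\]
\end{lemma}

\begin{proof}
Let $[u]_{BMO}=1$ and $Q=\log_2D$. The John--Nirenberg inequality on doubling spaces \cite{CW} and a telescoping sum give, for $q\ge1$,
\[
\int_{2^kB}|u-(u)_B|^{2q}\le C_q2^{kQ}(1+k)^{2q}|B| .
\]
Hence, for every ball $B$,
\begin{equation}\label{jn}
\big\||u-(u)_B|^q\big\|_{B,\omega}\le C_q .
\end{equation}
For $s\le r^2$ the claim follows from Lemma~\ref{la:dg} and the case $q=1$.

For $s>r^2$, let $B'$ be the concentric ball of radius $\sqrt s$ and $f=|u-(u)_{B'}|$. Jensen's inequality gives $(e^{s\Delta}f)^q\le e^{s\Delta}(f^q)$. Using Lemma~\ref{la:dg} and \eqref{jn} on $B'$,
\[
\|e^{s\Delta}f\|_B^q\le\|e^{s\Delta}(f^q)\|_B\le\Big(\frac{|B'|}{|B|}\Big)^{\frac12}\|e^{s\Delta}(f^q)\|_{B'}\le C_q(s/r^2)^{Q/4}.
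\]
Choose $q$ with $Q/(4q)\le\sigma/2$, and add the bound $|(u)_{B'}-(u)_B|\lesssim1+\log(s/r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By Appendix~\ref{app}, $U$ is a well-defined smooth solution of \eqref{pde}, and $P_t1=1$. Let $B$ have radius $r$. For $t\le2r$, Lemma~\ref{la:heatbmo} and \eqref{moments} give
\[
\|U(\cdot,t)-(u)_{2B}\|_{2B}\lesssim[u]_{BMO}\int_0^\infty(1+s/r^2)^{\sigma/2}\dd\nu_t(s)\lesssim[u]_{BMO}.
\]
Apply Lemma~\ref{la:energy}(a) with $h=r$ and $g=(u)_{2B}$, and note that $T(B)\subset B\times(0,r)$.
\end{proof}

For the main theorem we need a refinement in which $[u]_{BMO}$ has a small coefficient. Define
\[
K(u):=\sup_{\rho>0}\ \inf_g\Big(\|u-g\|_{(\rho)}+\rho\|\nabla g\|_{(\rho)}\Big),
\]
where $g$ runs over the Lipschitz functions with compact support.

\begin{proposition}\label{pr:K}
There is $C=C(D,\sigma)$, and for each $\Lambda\ge1$ a constant $C_\Lambda=C(D,\sigma,\Lambda)$, such that for all $u\in C_c(\M)$,
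\[
[u]_\sigma\le C_\Lambda K(u)+C\Lambda^{-\sigma/2}[u]_{BMO}.
\]
\end{proposition}

\begin{proof}
Fix a ball $B$ of radius $r$ and a function $g$. Put $\rho=2r$ and $\kappa=\|u-g\|_{(\rho)}+\rho\|\nabla g\|_{(\rho)}$. For $s\le\Lambda\rho^2$, write
\[
e^{s\Delta}u-u=e^{s\Delta}(u-g)+(e^{s\Delta}g-g)+(g-u).
\]
Lemma~\ref{la:dg} and \eqref{norms} on the ball $2B$ give $\|e^{s\Delta}u-u\|_{2B}\le C_\Lambda\kappa$. For $s>\Lambda\rho^2$, Lemma~\ref{la:heatbmo} and \eqref{jn} give $\|e^{s\Delta}u-u\|_{2B}\lesssim(s/\rho^2)^{\sigma/2}[u]_{BMO}$. If $t\le\rho$, then $\mathrm d\nu_t\lesssim\rho^{2\sigma}s^{-1-\sigma}\dd s$. Therefore
\[
\|U(\cdot,t)-g\|_{2B}\le C_\Lambda\kappa+C\Lambda^{-\sigma/2}[u]_{BMO}.
\]
Insert this in Lemma~\ref{la:energy}(a) with $h=r$. Then take the infimum over $g$ and the supremum over $B$.
\end{proof}

\section{The Poincar\'e inequality: Proof of Theorem~\ref{th:main}}\label{s:main}

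We derive \eqref{P} from (i) in two stages. Proposition~\ref{pr:sep} treats functions which separate two large sets, and Proposition~\ref{pr:upgrade} shows that this is enough.

\begin{proposition}\label{pr:sep}
Let $\M$ be non-compact and satisfy \eqref{D} and \textup{(i)}. For each $\theta\in(0,1)$ there are $\lambda,C_\theta\ge1$, depending only on $\theta,D,\sigma,A$, with the following property. If $B$ is a ball of radius $r$, and $f:\M\to[0,1]$ is locally Lipschitz with
\[
|B\cap\{f=0\}|\ge\theta|B|\quad\text{and}\quad|B\cap\{f=1\}|\ge\theta|B|,
\]
then
\begin{equation}\label{sep}
|B|\le C_\theta\,r^2\int_{\lambda B}|\nabla f|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: absorption.} By Theorem~\ref{th:upper}, both seminorms are continuous under uniform convergence, so (i) extends to $C_c(\M)$. In Proposition~\ref{pr:K} choose $\Lambda$ with $AC\Lambda^{-\sigma/2}\le\frac12$. This gives $C_1=C_1(D,\sigma,A)$ such that
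\begin{equation}\label{absorbed}
[u]_{BMO}\le C_1K(u)\quad\text{for all }u\in C_c(\M).
\end{equation}

\emph{Step 2: the test function.} Let $B=B(x_0,r)$, let $N\ge3$ be an integer to be fixed later, and set
\[
R=2^Nr,\qquad\Omega=B(x_0,5R),\qquad\delta=(e^N-1)^{-1}.
\]
Let $v$ minimize $\int_\Omega(R^2|\nabla v|^2+|v-f|^2)$ over $W^{1,2}(\Omega)$. Truncation shows that $0\le v\le1$. We have $-R^2\Delta v+v=f$ in $\Omega$, so $v\in C^1(\Omega)$. Comparison with $f$ yields
\begin{equation}\label{close}
\int_\Omega|v-f|^2\le R^2\int_\Omega|\nabla f|^2 .
\end{equation}
Put $\phi=N^{-1}\log(1+v/\delta)$. By concavity, $v\le\phi\le1$.

Let $\eta$ be Lipschitz with compact support in $\Omega$, and test the equation with $\eta^2/(v+\delta)$. Since $(f-v)/(v+\delta)\ge-1$,
\[
N^2\int\eta^2|\nabla\phi|^2\le2N\int\eta\,\nabla\eta\cdot\nabla\phi+R^{-2}\int\eta^2 .
\]
Thus $N^2\int\eta^2|\nabla\phi|^2\le4\int|\nabla\eta|^2+2R^{-2}\int\eta^2$. If a ball $B'$ of radius $\rho\le R$ meets $B(x_0,R)$, we may take $\eta=\eta_{B'}$ and obtain
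\begin{equation}\label{moser}
\rho\,\|\nabla\phi\|_{B'}\le\sqrt{6D}/N .
\end{equation}
Finally, set
\[
\chi=\frac1N\sum_{j=0}^{N-1}\eta_{2^jB},\qquad u=\chi\phi .
\]
Then $\chi=1$ on $B$ and $\chi=0$ outside $B(x_0,R)$. In particular $u\in C_c(\M)$.

\emph{Step 3: $K(u)\le C_2/N$ with $C_2=C_2(D)$.} Fix $\rho>0$ and write $\chi=\chi'+\chi''$, where $\chi'$ contains the terms with $2^jr>\rho$. We take $g=\chi'\phi$. Summing a geometric series gives $|\nabla\chi'|\le2/(N\rho)$, and $\chi'\equiv0$ unless $\rho<R$. Together with \eqref{moser}, this shows that $\rho\|\nabla g\|_{(\rho)}\lesssim1/N$.

Since $\M$ is non-compact, for each $\ell>0$ there is a point $y$ with $d(x_0,y)=3\ell/2$. The ball $B(y,\ell/2)$ lies in $B(x_0,2\ell)\setminus B(x_0,\ell)$, and $B(y,4\ell)\supset B(x_0,\ell)$. So $|B(x_0,2\ell)|\ge(1+D^{-3})|B(x_0,\ell)|$, and consequently
\[
\|\chi''\|_{L^2(\M)}\le\frac1N\sum_{2^jr\le\rho}|2^{j+1}B|^{1/2}\lesssim\frac1N|B(x_0,2\rho)|^{1/2}.
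\]
The function $\chi''$ vanishes outside $B(x_0,2\rho)$. Any ball of radius $\rho$ which meets this set has volume comparable to $|B(x_0,2\rho)|$. Hence $\|u-g\|_{(\rho)}\le\|\chi''\|_{(\rho)}\lesssim1/N$.

\emph{Step 4: conclusion.} Fix $N>16C_1C_2/\theta$, so that $[u]_{BMO}<\theta/16$ by \eqref{absorbed}. Suppose that
\begin{equation}\label{false}
R^2\int_\Omega|\nabla f|^2\le\tfrac12\theta\delta^2|B| .
\end{equation}
By \eqref{close}, $|v-f|\le\delta$ on $B$ outside a set of measure at most $\theta|B|/2$. So $u\ge1-\delta\ge\frac12$ on a subset of $B$ of measure at least $\theta|B|/2$, and $u\le N^{-1}\log2\le\frac14$ on another such subset. On one of the two, $|u-(u)_B|\ge\frac18$. This gives $[u]_{BMO}\ge\theta/16$, a contradiction. Thus \eqref{false} fails, which is \eqref{sep} with $\lambda=5\cdot2^N$.
\end{proof}

\begin{proposition}\label{pr:upgrade}
Let $\M$ satisfy \eqref{D} and the conclusion of Proposition~\ref{pr:sep} for $\theta=D^{-4}/16$. Then \eqref{P} holds, with $C_P$ depending only on $D$, $\lambda$ and $C_\theta$.
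\end{proposition}

\begin{proof}
Fix $B=B(x_0,r)$. We first observe that
\begin{equation}\label{thick}
|B(x,5\rho)|\le D^4|B(x,\rho)\cap B|\quad\text{for }x\in B,\ 0<\rho\le2r .
\end{equation}
Indeed, let $y$ lie on a minimizing geodesic from $x$ to $x_0$, with $d(x,y)=\min\{\rho/2,d(x,x_0)\}$. Then $B(y,\rho/2)\subset B(x,\rho)\cap B$ and $B(x,5\rho)\subset B(y,8\rho)$.

Let $f\in C^\infty(\M)$. After subtracting a constant, we may assume that $\{f>0\}$ and $\{f<0\}$ each occupy at most half of $B$. For $k\in\mathbb Z$ put
\[
E_k=B\cap\{f>2^k\},\qquad f_k=\min\{1,(2^{-k}f-1)_+\}.
\]
Fix $k$. For $x\in E_k$, the proportion of $B(x,\rho)\cap B$ occupied by $E_k$ is continuous in $\rho$, because spheres are null sets. It equals $1$ for small $\rho$ and is at most $\frac12$ for $\rho=2r$. So it equals $\frac12$ for some $\rho\le2r$. The Vitali covering lemma provides disjoint balls $B_i$ of this kind, with radii $\rho_i\le2r$, such that the balls $5B_i$ cover $E_k$. By \eqref{thick},
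\[
\sum_i|5B_i|\le2D^4\sum_i|B_i\cap E_k|\le2D^4|E_k|,\qquad
|5B_i\cap\{f_k=0\}|\ge\tfrac12|B_i\cap B|\ge\theta|5B_i| .
\]
For each $i$, either $|E_{k+1}\cap5B_i|<\theta|5B_i|$, or \eqref{sep} applies to $f_k$ on $5B_i$. Therefore
\[
|E_{k+1}|\le\tfrac18|E_k|+25C_\theta\sum_i\rho_i^2\int_{5\lambda B_i}|\nabla f_k|^2 .
\]
The balls $B_i$ are disjoint. So by \eqref{D}, a given point lies in at most $C(D,\lambda)$ of the balls $5\lambda B_i$ with $\rho_i$ in a given dyadic range. Summing over the ranges gives $\sum_i\rho_i^2\mathbf 1_{5\lambda B_i}\le Cr^2\mathbf 1_{11\lambda B}$. It follows that
\[
4^{k+1}|E_{k+1}|\le\tfrac12\,4^k|E_k|+Cr^2\int_{11\lambda B\cap\{2^k<f<2^{k+1}\}}|\nabla f|^2 .
\]
The sum $\sum_k4^k|E_k|$ is finite and comparable to $\int_Bf_+^2$. Summing over $k$ and absorbing, and then doing the same for $-f$, we obtain
\[
\int_B|f-(f)_B|^2\le\int_Bf^2\le Cr^2\int_{11\lambda B}|\nabla f|^2 .
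\]
On a doubling manifold, a Poincar\'e inequality with a fixed dilate of $B$ on the right implies \eqref{P}, with control of the constant. This is Jerison's theorem, see \cite{Je} and \cite[\S5.3]{SC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compact manifolds always satisfy \eqref{P}. For non-compact $\M$, the implication (i)$\Rightarrow$(iii) and the statement about $C_P$ follow from Propositions~\ref{pr:sep} and~\ref{pr:upgrade}. If (iii) holds, Corollary~\ref{cor:trace} and \eqref{D} give $[u]_{BMO}\lesssim[u]_\sigma$, and Theorem~\ref{th:upper} gives the reverse bound. This is (ii). The implication (ii)$\Rightarrow$(i) is trivial, and (iii)$\Leftrightarrow$(iv) is proved in \cite{G91,SC92}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The conjunction of \eqref{D} and \eqref{P} does not involve $\sigma$, and it is stable under bi-Lipschitz changes of the metric \cite{SC92}. On $\R^n\#\R^n$, take a smooth $f$ which equals $1$ on one end and $-1$ on the other, outside a compact set. Then $\int|\nabla f|^2<\infty$, while $\int_B|f-(f)_B|^2\approx r^n$ for $B=B(x_0,r)$ and large $r$. So \eqref{P} fails when $n\ge3$.
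\end{proof}

\section{Exponential volume growth: Proof of Theorem~\ref{th:ex}}\label{s:ex}

Let $\alpha_1,\alpha_2,\alpha_3$ be the standard left-invariant one-forms on $\SU$. Given a smooth $V:\R\to\R$ with $|V'|\le\frac1{10}$, let $\M_V$ be $\R^2\times\SU$, with coordinates $(z,\xi,a)$ and metric
\begin{equation}\label{metric}
\mathrm dz^2+e^{-2z}\mathrm d\xi^2+\mathsf g_z,\qquad
\mathsf g_z:=\alpha_1^2+\alpha_2^2+e^{2z+2V(z)}\alpha_3^2 .
\end{equation}
The volume element is $e^{V(z)}\dd z\dd\xi\dd a$, where $\mathrm da$ is a Haar measure. The first two terms in \eqref{metric} define the hyperbolic plane $\HH$, and we write $\pi:\M_V\to\HH$ for the projection. The manifold $\M_0$ corresponds to $V=0$, and $\M_*$ corresponds to
\[
V_*(z):=\sum_{k\ge2}10^k\big(\cos(100^{-k}\pi z)-1\big),
\]
which is smooth and satisfies $|V_*'|\le\pi/90$.

The fibres serve to put a weight on $\HH$ while keeping the diameter bounded. With this weight, the mass of every large ball concentrates near its highest point. As a result both seminorms are governed by balls of radius at most one.

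\begin{lemma}\label{la:geom}
The manifold $\M_V$ has the following properties.
\begin{enumerate}
\item[(a)] $d_\HH(\pi x,\pi y)\le d(x,y)\le d_\HH(\pi x,\pi y)+D_0$ for an absolute constant $D_0$. In particular $\M_V$ is complete.
\item[(b)] For each $R>0$, \eqref{D} and \eqref{P} hold for balls of radius at most $R$, with constants depending only on $R$.
\item[(c)] Let $x_0=(z_0,\xi_0,a_0)$, $r\ge1$, $z_1=z_0+r$ and $o=(z_1,\xi_0,a_0)$. Then $d(x_0,o)=r$ and
\[
\int_{B(x_0,r+1)}(1+d(o,y))^6\dd y\approx|B(x_0,r)|\approx e^{z_1+V(z_1)} .
\]
In particular the volume growth is exponential.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\pi$ is $1$-Lipschitz, and curves in $\HH$ lift to curves of the same length. The distribution $\ker\alpha_3$ is bracket generating. By Chow's theorem and compactness, any two points of $\SU$ are joined by a curve tangent to it of length at most $D_0$. This length does not depend on $z$.

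(b) Fix $z_0$. In the coefficients of \eqref{metric}, replace $z$ by a smooth function which equals $z$ for $|z-z_0|\le2R$ and takes values in $[z_0-3R,z_0+3R]$. Balls of radius at most $2R$ centred at height $z_0$ do not change. The new metric is comparable, with constants depending only on $R$, to the product of a flat metric on $\R^2$ with $\mathsf g_{z_0}$. Eldredge, Gordina and Saloff-Coste \cite[\S1.1]{EGS} proved that all left-invariant metrics on $\SU$ satisfy \eqref{D}, and the Poincar\'e inequality with $2B$ on the right, with absolute constants. By Jerison's theorem they satisfy \eqref{P} uniformly. The conjunction of \eqref{D} and \eqref{P} passes quantitatively to products and to comparable metrics.

(c) Let $y=(z_1-\tau,\xi,a)\in B(x_0,r+1)$, so that $\tau>-1$. The formula
\[
\cosh d_\HH\big((z,\xi),(z_0,\xi_0)\big)=\cosh(z-z_0)+\tfrac12e^{-z-z_0}|\xi-\xi_0|^2
\]
shows that $|\xi-\xi_0|\le3e^{z_1-\tau/2}$. Moving vertically to height $z_1$ and then horizontally, we find $d(o,y)\le|\tau|+C$. The integral is therefore at most
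\[
C\int_{-1}^\infty(C+|\tau|)^6e^{z_1-\tau/2}e^{V(z_1)+|\tau|/10}\dd\tau\lesssim e^{z_1+V(z_1)} .
\]
On the other hand, $B(x_0,r)\supset B(o',1)$ with $o'=(z_1-1,\xi_0,a_0)$. By (b), the volume of $B(o',1)$ is comparable to that of $B(o',D_0+2)$. The latter ball contains $\{|z-z_1+1|<1,\ |\xi-\xi_0|<e^{z_1-1}\}\times\SU$, whose volume is comparable to $e^{z_1+V(z_1)}$.
\end{proof}

\begin{lemma}\label{la:speed}
Let $\mu(s)=\sup_x\int p_s(x,y)\,d(x,y)\dd y$. Then $\mu(s)\lesssim1+\sqrt s$ on $\M_0$, and $\mu(s)\lesssim\log^2(2+s)$ on $\M_*$.
\end{lemma}

\begin{proof}
On functions of $(z,\xi)$ the Laplacian acts as $\partial_z^2+V'\partial_z+e^{2z}\partial_\xi^2$. So the diffusion started at $x=(z_0,\xi_0,a_0)$ projects to the solution of
\[
\mathrm dZ=\sqrt2\dd W_1+V'(Z)\dd s,\qquad\mathrm d\Xi=\sqrt2\,e^Z\dd W_2,
\]
with independent Brownian motions $W_1,W_2$. Put $Z^*=\sup_{s'\le s}|Z_{s'}-z_0|$. Given $Z$, the variable $\Xi_s-\xi_0$ is centred Gaussian with variance at most $2se^{2z_0+2Z^*}$. Join $(z_0,\xi_0)$ to $(Z_s,\Xi_s)$ by two vertical segments and a horizontal one at height $z_0+Z^*+\log(1+s)$. The horizontal segment has expected length at most $\sqrt{2s}/(1+s)\le1$. By Lemma~\ref{la:geom}(a),
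\[
\int p_s(x,y)\,d(x,y)\dd y\le3\,\mathbb EZ^*+2\log(1+s)+1+D_0 .
\]
If $V=0$, then $\mathbb EZ^*\lesssim\sqrt s$.

Now let $V=V_*$ and $k\ge2$. Between consecutive multiples of $100^k$, the $k$-th term of the series changes by $\pm2\cdot10^k$, with alternating signs. The earlier terms together change by at most $\frac29\,10^k$, and the later ones by at most $\frac\pi9\,10^k$. So every interval of length $\ell_k=3\cdot100^k$ contains both a rise and a fall of $V$ by at least $10^k$. The function
\[
F(z)=\int_{z_0}^z\int_{z_0}^ye^{V(y')-V(y)}\dd y'\dd y
\]
is non-negative and satisfies $F''+V'F'=1$ and $F(z_0)=0$. Using a fall to the right of $z_0$, a rise to the left, and $|V'|\le\frac1{10}$, we get $F(z_0\pm\ell_k)\gtrsim\exp(10^k)$. Let $T$ be the exit time of $Z$ from $(z_0-\ell_k,z_0+\ell_k)$. Dynkin's formula gives $\mathbb EF(Z_{s\wedge T})\le s$, and hence
\[
\mathbb P(Z^*\ge\ell_k)\lesssim s\exp(-10^k).
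\]
Summing over $k$ yields $\mathbb EZ^*\lesssim\log^2(2+s)$, uniformly in $z_0$.
\end{proof}

Let $[u]_\loc$ be the supremum of the mean oscillations of $u$ over balls of radius at most $1$, and write $u_\rho(x)=(u)_{B(x,\rho)}$. By Lemma~\ref{la:geom}(b), chaining through concentric balls and along geodesics gives, for $\rho,\rho'\le1$,
\begin{equation}\label{chain}
\begin{split}
|u_\rho(x)-u_{\rho'}(x)|&\lesssim\big(1+|\log(\rho/\rho')|\big)[u]_\loc,\\
|u_\rho(x)-u_\rho(y)|&\lesssim\big(1+d(x,y)/\rho\big)[u]_\loc .
\end{split}
\end{equation}
Given $B=B(x_0,r)$ with $r\ge1$, let $\{y_i\}$ be a maximal $1$-separated subset of $B$. Put $B_i=B(y_i,1)$ and $h_i=1+d(o,y_i)$, with $o$ as in Lemma~\ref{la:geom}(c). The balls $B_i$ cover $B$, lie in $B(x_0,r+1)$, and have bounded overlap. Hence
\begin{equation}\label{cover}
\sum_ih_i^6|B_i|\lesssim|B| .
\end{equation}

\begin{proposition}\label{pr:ex}
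Let $\sigma>0$ and $u\in C_c^\infty(\M_V)$. Then
\[
[u]_{BMO}\lesssim[u]_\loc\lesssim[u]_\sigma .
\]
If $\mu(s)\lesssim1+s^\gamma$ for some $0<\gamma<\min\{\sigma,1\}$, then also $[u]_\sigma\lesssim[u]_{BMO}$.
\end{proposition}

\begin{proof}
For a ball $B$ of radius $r\ge1$, \eqref{chain} and \eqref{cover} give
\[
\int_B|u-u_1(o)|\lesssim\sum_ih_i|B_i|\,[u]_\loc\lesssim|B|\,[u]_\loc .
\]
This is the first inequality. The second follows from Corollary~\ref{cor:trace} and Lemma~\ref{la:geom}(b).

For the last claim, let $[u]_{BMO}=1$. The local conditions in Lemma~\ref{la:geom}(b) imply
\[
p_s(x,y)\lesssim\frac{e^{-cd(x,y)^2/s}}{|B(x,\sqrt s)|}\quad\text{for }0<s\le1,
\]
see \cite{SC92} and \cite[Ch.~5]{SC}. They also imply $|B(x,k\sqrt s)|\le e^{Ck}|B(x,\sqrt s)|$ for $s\le1\le k$. Covering $\M_V$ by balls of radius $\sqrt s$ with bounded overlap, and using \eqref{chain}, we obtain
\[
e^{s\Delta}\big(|u-u_{\sqrt s}(x)|\big)(x)\lesssim1\quad\text{for }s\le1 .
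\]
The case $s=1$ and \eqref{chain} show that $e^\Delta(|u-u_1(x)|)(y)\lesssim1+d(x,y)$. Applying $e^{(s-1)\Delta}$, we get
\[
e^{s\Delta}\big(|u-u_1(x)|\big)(x)\lesssim s^\gamma\quad\text{for }s\ge1 .
\]
Let $\hat t=\min\{t,1\}$. The last two estimates, \eqref{chain} and \eqref{moments} yield
\[
|U(x,t)-u_{\hat t}(x)|\lesssim\int_0^\infty\big(1+|\log(s/t^2)|+s^\gamma\big)\dd\nu_t(s)\lesssim1+t^2 .
\]

Let $B$ have radius $r\le1$, and suppose that $\hat t\le2r$. By Jensen's inequality, Fubini's theorem and local doubling,
\[
\int_{2B}|u_{\hat t}-(u)_{4B}|^2\lesssim\int_{4B}|u-(u)_{4B}|^2\lesssim|B| .
\]
The last step is the John--Nirenberg inequality, whose proof uses doubling only for balls inside a fixed dilate of $B$. Now Lemma~\ref{la:energy}(a) with $g=(u)_{4B}$ gives
\begin{equation}\label{column}
\int_{B\times(0,h)}t|\nabla U|^2\lesssim(1+h)^6|B|\quad\text{if }h=r\le1\text{ or }h\ge r=1 .
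\end{equation}
This controls the tents over balls of radius at most $1$.

Finally let $B=B(x_0,r)$ with $r\ge1$. If $(y,t)\in T(B)$ and $y\in B_i$, then
\[
t<r-d(x_0,y)\le d(o,y)\le h_i,
\]
because $d(x_0,o)=r$. Thus $T(B)\subset\bigcup_iB_i\times(0,h_i)$, and the claim follows from \eqref{column} and \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Lemma~\ref{la:speed} and Proposition~\ref{pr:ex} give the equivalence on $\M_*$ for all $\sigma>0$, and on $\M_0$ for $\sigma>\frac12$.

It remains to consider $\M_0$ with $\sigma\le\frac12$. Fix $B=B(x_0,1)$. For $R\ge1$ choose $u_R\in C_c^\infty$ with $|u_R-(R-d(x_0,\cdot))_+|\le1$, and let $U_R$ be its extension. Then $[u_R]_\loc\lesssim1$, so $[u_R]_{BMO}\lesssim1$ by Proposition~\ref{pr:ex}.

Suppose that $[u_R]_\sigma$ stays bounded as $R\to\infty$. Since $|u_R-R|\le2$ on $B$, the constant $c$ in Corollary~\ref{cor:trace} satisfies $|c-R|\lesssim1$. Therefore
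\begin{equation}\label{bounded}
\sup_{R\ge1}\int_{B\times(1,2)}|R-U_R|^2<\infty .
\end{equation}
However, $R-U_R\ge P_t(\min\{d(x_0,\cdot),R\})-1$, and $d(x_0,\cdot)\ge|z-z_0|$. On $\M_0$ the coordinate $z$ performs a Brownian motion, so $e^{s\Delta}|z-z_0|\gtrsim\sqrt s$ everywhere. For $\sigma\le\frac12$ we have $\int\sqrt s\dd\nu_t(s)=\infty$. By monotone convergence, $R-U_R\to\infty$ at every point. This contradicts \eqref{bounded}, by Fatou's lemma.
\end{proof}

\appendix
\section{Basic properties of the extension}\label{app}

The measure $\nu_t$ is a probability measure, and it is the image of $\nu_1$ under $s\mapsto t^2s$. Hence
\begin{equation}\label{moments}
\int_0^\infty s^\gamma\dd\nu_t(s)=C(\gamma,\sigma)\,t^{2\gamma}<\infty\quad\text{for all real }\gamma<\sigma .
\end{equation}
Its density $k(t,s)$ satisfies $\partial_sk=\partial_t^2k+\frac{1-2\sigma}t\partial_tk$, by direct computation. For $u\in L^2(\M)$, an integration by parts in $s$ then shows that $P_tu$ solves \eqref{pde} in the sense of distributions. It is smooth by elliptic regularity. Moreover $P_tu\to u$ in $L^2$ as $t\to0$, by strong continuity of the heat semigroup.

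Doubling manifolds and the manifolds $\M_V$ have at most exponential volume growth. By Grigor'yan's criterion \cite{G86} they satisfy $e^{s\Delta}1=1$, and so $P_t1=1$.

Now let $\M$ satisfy \eqref{D}, let $u\in BMO(\M)$, and let $B$ be a ball of radius $r$. By \eqref{jn}, Lemma~\ref{la:heatbmo} and \eqref{moments}, both $\|u\|_{B,\omega}$ and $\|P_r|u|\|_B$ are finite. For $t\le r$ and $s\ge r^2$ we have $k(t,s)\le e^{1/4}k(r,s)$. Using Lemma~\ref{la:dg} for $s\le r^2$, we find that for any measurable $f$,
\[
\sup_{0<t\le r}\big\|P_t|f|\big\|_B\lesssim\|f\|_{B,\omega}+\big\|P_r|f|\big\|_B .
\]
Apply this to $f=u-u^j$, where $u^j=u\mathbf 1_{B(x_0,j)}\in L^2(\M)$. By dominated convergence, $P_tu^j\to P_tu$ in $L^2(B)$, uniformly for $0<t\le r$. Since $B$ is arbitrary, $P_tu$ is a smooth solution of \eqref{pde}, and $P_tu\to u$ in $L^2_\loc$ as $t\to0$.

\end{document}
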